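\documentclass{amsart}
\usepackage{mathptmx}
\usepackage{amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\def\Hom{\operatorname{Hom}}
\def\Proj{\operatorname{Proj}}
\def\Spec{\operatorname{Spec}}
\def\Sym{\operatorname{Sym}}
\def\rad{\operatorname{rad}}
\def\fraka{\mathfrak{a}}
\def\frakb{\mathfrak{b}}
\def\frakm{\mathfrak{m}}
\def\frakq{\mathfrak{q}}
\def\FF{\mathbb{F}}
\def\NN{\mathbb{N}}
\def\PP{\mathbb{P}}
\def\QQ{\mathbb{Q}}
\def\ZZ{\mathbb{Z}}
\def\calB{\mathcal{B}}
\def\calE{\mathcal{E}}
\def\calO{\mathcal{O}}
\def\calS{\mathcal{S}}
\def\sol{^{\bigstar}}
\def\ge{\geqslant}
\def\le{\leqslant}
\def\phi{\varphi}
\def\bar{\overline}
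\def\to{\longrightarrow}
\def\mapsto{\longmapsto}

\begin{document}
\title{Solid closure in regular rings of mixed characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

In \cite{Roberts}, Roberts made the following unexpected computation: if $\FF$ is a field of characteristic zero and
\[
B\ =\ \FF[x,y,z,a,b,c]/(ax^3+by^3+cz^3-x^2y^2z^2)\,,
\]
then $H^3_{(x,y,z)}(B)$ is nonzero. Over a field of prime characteristic, the Frobenius map forces this module to vanish. The result is best stated in terms of Hochster's solid closure~\cite{Hochster}. An algebra $B$ over a domain $R$ is \emph{solid} if $\Hom_R(B,R)\neq0$. When $R$ is complete local, the \emph{solid closure} $I\sol$ of an ideal $I$ consists of the elements that belong to $IB$ for some solid algebra $B$. Thus Roberts showed that the ideal $(x^3,y^3,z^3)$ of $\FF[[x,y,z]]$ is not solidly closed.

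Solid closure was introduced as a substitute for tight closure in rings that need not contain a field, and the first property one asks of such a substitute is that ideals of regular rings be closed. Hochster proved this in prime characteristic, and in dimension at most two. The case of mixed characteristic was left open in \cite{Hochster} and, as far as we know, has remained so; see also~\cite{Brenner:rescue}. We settle it in every dimension, and without restriction on the ramification:

\begin{theorem}
\label{theorem:intro:regular}
Let $R$ be a regular local ring. Every ideal of $R$ is solidly closed if and only if $R$ has prime characteristic or $\dim R\le2$. Specifically, if $R$ has mixed characteristic $(0,p)$, and $p,x,y$ is a regular sequence, then $p^3x^3y^3$ belongs to $(p^4,x^4,y^4)\sol$ but not to $(p^4,x^4,y^4)$.
\end{theorem}

This element and the one found by Roberts are instances of an inclusion that holds for all ideals in all local rings. We write $\bar{I}$ for the integral closure of $I$.

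\begin{theorem}
\label{theorem:intro:square}
Let $I$ be an ideal of a Noetherian local ring $R$.
\begin{enumerate}[\quad\rm(1)]
\item If $R$ contains $\QQ$, then $\bar{I^2}\subseteq I\sol$.
\item If the residue field of $R$ has characteristic $p>0$, then $\rad(pR)\cdot\bar{I^2}\subseteq I\sol$.
\item Let $V$ be either a field of characteristic zero, with $\pi=1$, or a complete discrete valuation ring of mixed characteristic, with uniformizer $\pi$. If $R=V[[x_1,\dots,x_d]]$ and $I=(x_1^{a_1},\dots,x_d^{a_d})$, where $d\ge2$ and $a_i\ge1$, then
\[
I\sol\ =\ I+\pi\,\bar{I^2}\,.
\]
\end{enumerate}
\end{theorem}

Assertions (1) and (2) resemble the Brian\c con--Skoda theorem for tight closure~\cite{HH}, which gives $\bar{I^n}\subseteq I^*$ for an ideal with $n$ generators. For solid closure the exponent is $2$ however many generators there are. Assertion (3) shows that both the exponent and the factor $\rad(pR)$ are optimal. We know of no earlier proof of (1) in this generality.

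Our results may be compared with those of Lyubeznik, Singh, and Walther \cite{LSW}. They determine a top local cohomology module in the generic case over $\ZZ$, and carry the answer to arbitrary rings by right exactness. Whether a phenomenon of characteristic zero survives in mixed characteristic is then a matter of integer torsion in the generic module. For the size two minors of a $2\times3$ matrix of indeterminates $X$, they prove that $H^3_{I_2}(\ZZ[X])$ is a nonzero $\QQ$-vector space, and so nothing survives when $p$ lies in the radical of the ideal of minors. For Hochster's question, the corresponding generic objects are
\[
B_{d,t}\ =\ \frac{\ZZ[x_1,\dots,x_d,y_1,\dots,y_d]}{\big(\sum_iy_ix_i^{t+1}-(x_1\cdots x_d)^t\big)}
\qquad\text{ and }\qquad
H_{d,t}\ =\ H^d_{(x_1,\dots,x_d)}(B_{d,t})\,.
\]
Had these modules been $\QQ$-vector spaces, base change would have yielded the monomial conjecture in mixed characteristic, now a theorem of Andr\'e \cite{Andre}. Like the determinantal module, they are divisible, but they typically have torsion:

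\begin{theorem}
\label{theorem:intro:generic}
Let $d\ge2$ and $t\ge1$. Then:
\begin{enumerate}[\quad\rm(1)]
\item $H_{d,t}$ is a divisible Abelian group.
\item $H_{d,t}\otimes_\ZZ\QQ$ is nonzero if and only if $(d-2)t\ge2$.
\item If $(d-2)t\ge3$, then for each prime $p$ the module $H_{d,t}/(x_1-p)H_{d,t}$ is nonzero, and $H_{d,t}$ has nonzero $p$-torsion.
\end{enumerate}
\end{theorem}

Assertion (1) is well known, and the case $(d,t)=(3,2)$ of (2) is the theorem of Roberts. For other instances of integer torsion in local cohomology see Singh \cite{Singh}, and Ma \cite{Ma}, where such torsion is transferred to ramified regular local rings.

To find the torsion, we measure the denominators that account for the divisibility. In characteristic zero we construct a linear functional on a forcing algebra by patching together differential operators of infinite order, built from the Koszul syzygies. The patching involves an exponential, and hence factorials. Up to a harmless rescaling, the power of $p$ that is lost in degree $k$ is only logarithmic in $k$, so an arbitrarily small positive power of $p$ pays for it. The use of the Koszul complex on a blow-up comes from Lipman and Teissier~\cite{LT}, and the absorption of logarithmic denominators is familiar from overconvergent cohomology~\cite{MW}.

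Section~\ref{sec:operators} contains the construction of the operators; its main result is Theorem~\ref{theorem:patching}. The facts we need on solid closure and local cohomology are collected in Section~\ref{sec:prelim}. The inclusions in Theorem~\ref{theorem:intro:square} are proved in Section~\ref{sec:forcing}, and their optimality in Section~\ref{sec:parameter}, where we use Brenner's approach through vector bundles on curves \cite{Brenner:bundles}. Theorems~\ref{theorem:intro:regular} and~\ref{theorem:intro:generic} follow in Section~\ref{sec:regular}. Section~\ref{sec:question} discusses two borderline equations that we do not decide.

Throughout, rings are commutative, $p$ is a prime integer, and $\ZZ_p$ is the ring of $p$-adic integers.

\section{Differential operators with bounded denominators}
\label{sec:operators}

In this section, $R$ is a Noetherian domain of characteristic zero with fraction field $K$, and $\pi$ is a nonzero element of $R$. We assume that one of the following holds, and define integers $\nu_k$ for $k\ge0$ accordingly:
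\begin{enumerate}[\quad\rm(a)]
\item $R$ contains $\QQ$; here $\nu_k=1$.
\item $R$ is a $\ZZ_{(p)}$-algebra, and $\pi^e\in pR$ for some $e\ge1$; here $\nu_k=p^{\lfloor k/(p-1)\rfloor}$.
\end{enumerate}
In either case, set $c_k=\pi^k/\nu_k$, which is a nonzero element of $K$.

\subsection*{Denominators}

For $\alpha\in\NN^n$, write $|\alpha|=\sum\alpha_i$ and $\alpha!=\prod\alpha_i!$.

\begin{lemma}
\label{lemma:denominators}
Fix $n\ge1$. Then:
\begin{enumerate}[\quad\rm(1)]
\item $c_k\pi^m/m!$ belongs to $c_{k+m}R$ for all $k,m\ge0$.
\item There is a nonzero $\gamma\in R$ such that $\gamma\,c_{|\alpha|}\,\alpha!$ belongs to $R$ for all $\alpha\in\NN^n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both assertions are clear in case (a). In case (b) we use Legendre's formula
\[
v_p(m!)\ =\ \frac{m-\sigma(m)}{p-1}\,,
\]
where $\sigma(m)$ is the sum of the base $p$ digits of $m$. It gives
\[
v_p(m!)\ \le\ \left\lfloor\frac{m}{p-1}\right\rfloor\ \le\ \left\lfloor\frac{k+m}{p-1}\right\rfloor-\left\lfloor\frac{k}{p-1}\right\rfloor\,,
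\]
so $\nu_{k+m}/(\nu_k\,m!)$ lies in $\ZZ_{(p)}$. This is (1).

For (2), suppose $|\alpha|=k\ge1$. Each $\sigma(\alpha_i)$ is at most $(p-1)(1+\log_pk)$, and hence
\[
v_p(\alpha!/\nu_k)\ \ge\ -n(1+\log_pk)\,.
\]
On the other hand, $\pi^k\in p^{\lfloor k/e\rfloor}R$. The function $\lfloor k/e\rfloor-n(1+\log_pk)$ is bounded below, so a sufficiently high power of $p$ serves as $\gamma$.
\end{proof}

\subsection*{Koszul derivations}

The power series ring $K[[\xi]]=K[[\xi_1,\dots,\xi_n]]$ acts on the polynomial ring $K[y]=K[y_1,\dots,y_n]$, with $\xi_i$ acting as $\partial/\partial y_i$. For $\Phi\in K[[\xi]]$ and $g\in K[y]$, set
\[
\langle\Phi,g\rangle\ =\ (\Phi g)(0)\,.
\]
By Taylor's formula, for each $\eta\in K^n$ and $F\in K[[\xi]]$ one has
\begin{equation}
\label{eqn:taylor}
\Big\langle F\exp\Big(\sum_i\eta_i\xi_i\Big),\,g\Big\rangle\ =\ (Fg)(\eta)\,.
\end{equation}

Let $f_1,\dots,f_n$ be nonzero elements of $R$, generating an ideal $I$, and set
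\[
\theta_{ij}\ =\ f_i\xi_j-f_j\xi_i\,.
\]
These derivations annihilate $\sum f_iy_i-u$ for each $u\in R$, and therefore commute with multiplication by this polynomial.

\subsection*{The blow-up}

Fix $w\in\bar{I^2}$, and set
\[
X\ =\ \Proj R[f_1\tau,\dots,f_n\tau,\ w\tau^2]\,,
\]
where $\tau$ is an indeterminate of degree one. Since $w\tau^2$ is integral over $R[I\tau]$, the elements $f_i\tau$ define a finite morphism $X\to\PP^{n-1}_R$. Thus $X$ is an integral scheme, projective over $R$, with function field $K$. It is covered by the affine open sets $U_i=\Spec A_i$, where
\[
A_i\ =\ R[f_1/f_i,\dots,f_n/f_i,\ w/f_i^2]\,.
\]
The ideal sheaf $I\calO_X$ is generated by $f_i$ on $U_i$. It is the pullback of $\calO(1)$, so it is invertible and ample.

For $k\ge0$, consider the constant sheaf on $X$ whose value is the space of forms of degree~$k$ in $K[\xi_1,\dots,\xi_n]$. Let $\calS_k$ be the $\calO_X$-submodule generated by all products of $k$ of the $\theta_{ij}$. In particular $\calS_0=\calO_X$, and $\calS_k\calS_m\subseteq\calS_{k+m}$.

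\begin{lemma}
\label{lemma:serre}
There is an integer $s\ge0$ such that $H^1(X,I^s\calS_k)=0$ for all $k\ge0$.
\end{lemma}

\begin{proof}
Take indeterminates $T=(T_{ij})$. The sheaf of algebras $\calS=\bigoplus_k\calS_k$ is a quotient of $\calO_X[T]$, so it defines a coherent sheaf on $X\times_R\Spec R[T]$. This scheme is projective over the Noetherian ring $R[T]$, and the pullback of $I\calO_X$ is ample on it. As the projection to $X$ is affine, Serre's vanishing theorem gives
\[
\bigoplus_kH^1\big(X,\ \calS_k\otimes(I\calO_X)^{\otimes s}\big)\ =\ 0\qquad\text{ for }s\gg0\,.
\]
Since $I\calO_X$ is invertible and $\calS_k$ is torsion-free, the sheaf in the display is $I^s\calS_k$.
\end{proof}

We can now patch the operators:

\begin{theorem}
\label{theorem:patching}
Set $u=\pi w$, and let $s$ be as in Lemma~\ref{lemma:serre}. There exist a power series $\Phi\in K[[\xi]]$ with nonzero constant term, and sections $F_{i,k}\in\Gamma(U_i,I^s\calS_k)$, such that
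\[
\Phi\ =\ \Big(\sum_{k\ge0}c_kF_{i,k}\Big)\exp(u\xi_i/f_i)\qquad\text{ for each }i\,.
\]
\end{theorem}

\begin{proof}
We construct the $F_{i,k}$ by induction on $k$, starting with $F_{i,0}=f_1^s$ for each $i$. Let $k\ge1$, and suppose that the $F_{i,\ell}$ with $\ell<k$ have been chosen so that, setting
\[
F_i\ =\ \sum_{\ell<k}c_\ell F_{i,\ell}\qquad\text{ and }\qquad\Phi_i\ =\ F_i\exp(u\xi_i/f_i)\,,
\]
the series $\Phi_1,\dots,\Phi_n$ agree in degrees less than $k$. Let $G_{ij}$ be the component of $\Phi_j-\Phi_i$ in degree $k$; note that $G_{ij}+G_{jh}=G_{ih}$. Since
\[
\frac{u\xi_j}{f_j}-\frac{u\xi_i}{f_i}\ =\ \pi\,\frac{w}{f_if_j}\,\theta_{ij}\,,
\]
we have
\[
\Phi_j-\Phi_i\ =\ \left[F_j\exp\Big(\pi\,\frac{w}{f_if_j}\,\theta_{ij}\Big)-F_i\right]\exp(u\xi_i/f_i)\,.
\]
The last factor has constant term $1$. So the series in brackets has no terms of degree less than $k$, and its component in degree $k$ is $G_{ij}$. That is,
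\[
G_{ij}\ =\ \sum_{m=1}^k\frac{c_{k-m}\,\pi^m}{m!}\ F_{j,k-m}\Big(\frac{w}{f_if_j}\,\theta_{ij}\Big)^m\,.
\]
The function $w/(f_if_j)$ is regular on $U_i\cap U_j$. By Lemma~\ref{lemma:denominators}\,(1), it follows that $G_{ij}/c_k$ is a section of $I^s\calS_k$ over $U_i\cap U_j$. These sections form a \v Cech cocycle for an affine cover of $X$, so Lemma~\ref{lemma:serre} provides $F_{i,k}\in\Gamma(U_i,I^s\calS_k)$ with
\[
G_{ij}\ =\ c_k\,(F_{i,k}-F_{j,k})\,.
\]
Adding $c_kF_{i,k}$ to $F_i$ leaves $\Phi_i$ unchanged in degrees less than $k$, and adds $c_kF_{i,k}$ to it in degree $k$. The new series therefore agree in degree $k$ as well. Their common limit is the required $\Phi$, and its constant term is $f_1^s$.
\end{proof}

\begin{remark}
The sheaves $\calS_k$ come by base change from generic ones over $\ZZ$, namely the symmetric powers of the syzygy bundle $\Omega(2)$ on $\PP^{n-1}_\ZZ$. Integral differential operators, on the other hand, involve the divided powers of this bundle. The two lattices differ by integer torsion, and Lemma~\ref{lemma:denominators} is the estimate for that torsion.
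\end{remark}

\section{Preliminaries on solid closure}
\label{sec:prelim}

The material of this section is from \cite{Hochster}, apart from Lemma~\ref{lemma:basechange}.

\begin{lemma}
\label{lemma:solid}
Let $B$ be a solid algebra over a Noetherian domain $R$. Then:
\begin{enumerate}[\quad\rm(1)]
\item There is an $R$-linear map $\phi\colon B\to R$ with $\phi(1)\neq0$.
\item If $B'$ is a solid $R$-algebra, then so is $B\otimes_RB'$.
\item If $S$ is a domain containing $R$, then $B\otimes_RS$ is a solid $S$-algebra.
\item If $g$ is a prime element of $R$, then $B/gB$ is a solid $R/gR$-algebra.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\psi\colon B\to R$ is linear and $\psi(b)\neq0$, take $\phi(-)=\psi(b\,\cdot\,-)$. This proves (1). For (2) and (3), take the tensor product of $\phi$ with a similar map on $B'$, and with the identity of $S$, respectively. For (4), Krull's intersection theorem gives a largest $k$ with $\phi(B)\subseteq g^kR$, and then $g^{-k}\phi$ induces a nonzero map $B/gB\to R/gR$.
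\end{proof}

\subsection*{Forcing algebras}

Let $I=(f_1,\dots,f_n)$ be an ideal of a ring $R$, and let $u\in R$. The \emph{forcing algebra} for these data is
\[
R[y_1,\dots,y_n]\big/\Big(\sum_if_iy_i-u\Big)\,.
\]
It maps to every $R$-algebra $B$ with $u\in IB$. If $R$ is a Noetherian domain and some such $B$ is solid, then the forcing algebra is solid by Lemma~\ref{lemma:solid}\,(1). In particular, its solidity does not depend on the generators chosen for $I$.

Let $R$ be a Noetherian local ring with completion $\widehat{R}$. By definition, $u$ belongs to $I\sol$ if, for each minimal prime $\frakq$ of $\widehat{R}$, the forcing algebra for the images of $I$ and $u$ is solid over $\widehat{R}/\frakq$. Lemma~\ref{lemma:solid}\,(2) shows that $I\sol$ is an ideal, and it evidently contains $I$.

\subsection*{Local cohomology}

We use two results of Hochster; see \cite[Sections~2, 7, and~8]{Hochster}.

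\begin{theorem}
\label{theorem:hochster}
\
\begin{enumerate}[\quad\rm(1)]
\item Let $(R,\frakm)$ be a complete local domain of dimension $d$. An $R$-algebra $B$ is solid if and only if $H^d_\frakm(B)\neq0$.
\item If $R$ is a regular local ring that has prime characteristic, or has dimension at most two, then $I\sol=I$ for each ideal $I$ of $R$.
\end{enumerate}
\end{theorem}

The passage from the generic case to other rings rests on \cite[Lemma~3.3]{LSW}, which follows from the right exactness of tensor products applied to the \v Cech complex:

\begin{lemma}
\label{lemma:basechange}
Let $\fraka$ be an ideal of a ring $B$, generated by $d$ elements, and let $B'$ be a $B$-algebra. Then $H^d_\fraka(B)\otimes_BB'\cong H^d_{\fraka B'}(B')$.
\end{lemma}

\section{Forcing algebras for integral elements}
\label{sec:forcing}

The following theorem does not require $R$ to be local or complete.

\begin{theorem}
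\label{theorem:solid}
Let $R$ be a Noetherian domain of characteristic zero, and let $\pi\in R$. Suppose that $R$ contains $\QQ$, or that $R$ is a $\ZZ_{(p)}$-algebra and $\pi\in\rad(pR)$. Let $I$ be an ideal of $R$, and let $w\in\bar{I^2}$. Then the forcing algebra for $I$ and $u=\pi w$ is solid.
\end{theorem}

\begin{proof}
If $u=0$, the forcing algebra has $R$ as a quotient. So assume that $u\neq0$, in which case $\pi$ and $I$ are nonzero. Choose nonzero generators $f_1,\dots,f_n$ for $I$, and use the notation of Section~\ref{sec:operators}. Let $\Phi$ and $F_{i,k}$ be as in Theorem~\ref{theorem:patching}, and set $F_i=\sum_kc_kF_{i,k}$. Consider the $R$-linear map
\[
\phi\colon R[y]\to K\,,\qquad g\mapsto\langle\Phi,g\rangle\,,
\]
which satisfies $\phi(1)\neq0$. Let $\eta^{(i)}\in K^n$ be the point whose $i$-th coordinate is $u/f_i$, and whose other coordinates are zero. By~\eqref{eqn:taylor},
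\begin{equation}
\label{eqn:local}
\phi(g)\ =\ (F_i\,g)\big(\eta^{(i)}\big)\qquad\text{ for each }i\,.
\end{equation}

Set $h=\sum f_iy_i-u$. Each $F_{i,k}$ is a polynomial in the Koszul derivations with coefficients in $K$, so $F_i$ commutes with multiplication by $h$. As $h$ vanishes at $\eta^{(i)}$, equation~\eqref{eqn:local} shows that $\phi(hg)=0$ for all $g$. Hence $\phi$ factors through the forcing algebra $B=R[y]/(h)$.

It remains to bound the denominators. The section $F_{i,k}$ is a form of degree $k$ in $\xi$ with coefficients in $A_i$, and $\xi^\alpha g$ belongs to $\alpha!\,R[y]$ for each $g\in R[y]$. With $\gamma$ as in Lemma~\ref{lemma:denominators}\,(2), it follows that $\gamma F_i\,g\in A_i[y]$. Moreover, $u/f_i=\pi f_i\,(w/f_i^2)$ lies in $A_i$. Applying~\eqref{eqn:local} for each $i$, we obtain
\[
\gamma\,\phi(g)\ \in\ \bigcap_iA_i\ =\ \Gamma(X,\calO_X)\,.
\]
Since $X$ is projective over $R$, the ring $\Gamma(X,\calO_X)$ is a finitely generated $R$-submodule of~$K$, so some nonzero $\gamma'\in R$ multiplies it into $R$. Then $\gamma'\gamma\phi$ is a nonzero $R$-linear map from $B$ to $R$.
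\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:intro:square}\,{\rm(1)} and {\rm(2)}]
Let $w\in\bar{I^2}$. Take $\pi=1$ in case (1), and $\pi\in\rad(pR)$ in case (2). Since $I\sol$ is an ideal, it suffices to prove that $\pi w\in I\sol$. Let $D$ be the quotient of $\widehat{R}$ by a minimal prime. The image of $w$ is integral over $I^2D$. If $D$ has characteristic zero, the forcing algebra over $D$ is solid by Theorem~\ref{theorem:solid}. Otherwise $D$ has characteristic $p$, so the image of $\pi$ is zero, and the forcing algebra has $D$ as a quotient.
\end{proof}

The integral elements that we need are monomials:

\begin{example}
\label{example:monomial}
Let $z_1,\dots,z_d$ be elements of a ring, and set $I=(z_1^{a_1},\dots,z_d^{a_d})$. If
\[
\frac{b_1}{a_1}+\dots+\frac{b_d}{a_d}\ \ge\ 2\,,
\]
then $w=z_1^{b_1}\cdots z_d^{b_d}$ belongs to $\bar{I^2}$, because $w^N\in I^{2N}$ whenever $N$ is a common multiple of the $a_i$. Taking $w=x^2y^2z^2$ and $I=(x^3,y^3,z^3)$ in Theorem~\ref{theorem:solid} recovers the theorem of Roberts.
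\end{example}

\section{Parameter ideals}
\label{sec:parameter}

We next show that Theorem~\ref{theorem:solid} often accounts for the entire solid closure. The case $d=2$ of the theorem below is due to Brenner \cite{Brenner:bundles}; we reduce to that case, and recall the argument.

\begin{theorem}
\label{theorem:graded}
Let $A$ be a standard graded Cohen-Macaulay domain of dimension $d\ge2$ over an algebraically closed field $\FF$ of characteristic zero, with $\Proj A$ smooth. Let $(R,\frakm)$ be the completion of $A$ at its homogeneous maximal ideal. If $I$ is an ideal of $R$ generated by a homogeneous system of parameters for $A$, each of degree $a$, then
\[
I\sol\ =\ I+\frakm^{2a}\,.
\]
\end{theorem}

\begin{proof}
The ring $A$ is finite over the polynomial subring generated by the parameters. A form of degree at least $2a$ satisfies a homogeneous equation of integral dependence over this subring, and hence lies in $\bar{I^2}$. So $I+\frakm^{2a}\subseteq I\sol$ by Theorem~\ref{theorem:intro:square}\,(1).

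The ideal $I\sol$ is stable under the action of $\FF^\times$ that defines the grading, so $I\sol/I$ is a graded subspace of $R/I$. It therefore suffices to take a form $u\notin I$ of degree $\delta<2a$, and to show that $u\notin I\sol$. Suppose, to the contrary, that its forcing algebra is solid.

Choose a general basis $g_1,\dots,g_{d-2},f_1,f_2$ for the span of the parameters. By Bertini's theorem, each of the Cohen-Macaulay rings $A/(g_1,\dots,g_j)$ with $j\le d-2$ has smooth $\Proj$. These rings are thus normal domains, and their completions are domains as well. Set
\[
S\ =\ A/(g_1,\dots,g_{d-2})\qquad\text{ and }\qquad B\ =\ S[y_1,y_2]/(f_1y_1+f_2y_2-u)\,.
\]
Repeated use of Lemma~\ref{lemma:solid}\,(4) shows that $B\otimes_S\widehat{S}$ is solid over $\widehat{S}$. By Theorem~\ref{theorem:hochster}\,(1) and Lemma~\ref{lemma:basechange}, it follows that $H^2_{(f_1,f_2)}(B)\neq0$. We show that this module is zero.

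Grade $B$ by giving $y_1,y_2$ degree $\delta-a$, and let $\calB$ be the associated sheaf on the smooth curve $C=\Proj S$. Then
\[
H^2_{(f_1,f_2)}(B)\ =\ \bigoplus_{k\in\ZZ}H^1(C,\calB(k))\,.
\]
Let $\calE$ be the sheaf associated to the graded module
\[
(S\epsilon\oplus Sy_1\oplus Sy_2)/(f_1y_1+f_2y_2-u\epsilon)\,,\qquad\text{ where }\deg\epsilon=0\,.
\]
Then $\calB$ is the direct limit of the sheaves $\Sym^j\calE$ under multiplication by $\epsilon$. Since $f_1,f_2$ have no common zero on $C$, there is an exact sequence
\[
0\to\calO_C\overset{\epsilon}{\to}\calE\to\calO_C(2a-\delta)\to0\,.
\]
As $S$ is normal, a retraction $\calE\to\calO_C$ would send $y_1,y_2$ to elements of $S$, giving $u\in(f_1,f_2)S$. This is impossible because $S/(f_1,f_2)=R/I$. So the sequence does not split.

We claim that each nonzero quotient bundle of $\calE$ has positive degree. This holds for $\calE$ itself. Let $\mathcal{Q}$ be a quotient of rank one. If $\epsilon$ maps to zero in $\mathcal{Q}$, then $\mathcal{Q}\cong\calO_C(2a-\delta)$. Otherwise $\deg\mathcal{Q}\ge0$, and equality would split the sequence. This proves the claim.

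On a smooth projective curve in characteristic zero, a bundle with this property is ample, by Hartshorne \cite[Theorem~2.4]{Hartshorne:curves}. Hence, for each $k$, the group $H^1(C,(\Sym^j\calE)(k))$ vanishes for $j\gg0$; see \cite[Proposition~3.3]{Hartshorne:ample}. Passing to the limit gives $H^1(C,\calB(k))=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:intro:square}\,{\rm(3)}]
Let $\frakb$ be the ideal generated by the monomials $x_1^{b_1}\cdots x_d^{b_d}$ with $\sum b_i/a_i\ge2$. Example~\ref{example:monomial} and assertions (1) and (2) give
\[
I+\pi\frakb\ \subseteq\ I+\pi\,\bar{I^2}\ \subseteq\ I\sol\,.
\]
We prove that each $u\in I\sol$ belongs to $I+\pi\frakb$. Subtracting an element of $I$, we may assume that $u$ is a $V$-linear combination of monomials that are not in $I$.

Let $\FF$ be an algebraically closed field containing $V$, let $a$ be a common multiple of the $a_i$, and consider the injective homomorphism
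\[
R\to\FF[[x_1,\dots,x_d]]\,,\qquad x_i\mapsto x_i^{a/a_i}\,.
\]
By Lemma~\ref{lemma:solid}\,(3) and Theorem~\ref{theorem:graded}, the image of $u$ lies in the monomial ideal
\[
(x_1^a,\dots,x_d^a)+(x_1,\dots,x_d)^{2a}\,.
\]
Hence each monomial that occurs in $u$ belongs to $\frakb$. This finishes the proof if $V$ is a field.

If $V$ is a discrete valuation ring, then Lemma~\ref{lemma:solid}\,(4) shows that the image of $u$ in $R/\pi R$ is in the solid closure of the image of $I$. The ring $R/\pi R$ is regular of prime characteristic, so $u\in I+\pi R$ by Theorem~\ref{theorem:hochster}\,(2). Thus each coefficient of $u$ is divisible by $\pi$.
\end{proof}

\section{Regular rings and the generic module}
\label{sec:regular}

Recall that if $z_1,\dots,z_r$ is a regular sequence on a module $M$, with $M\neq(z_1,\dots,z_r)M$, then
\begin{equation}
\label{eqn:monomial}
(z_1\cdots z_r)^tM\ \not\subseteq\ (z_1^{t+1},\dots,z_r^{t+1})M\qquad\text{ for each }t\ge1\,.
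\end{equation}

\begin{proof}[Proof of Theorem~\ref{theorem:intro:regular}]
One implication is Theorem~\ref{theorem:hochster}\,(2). For the other, suppose that $R$ has characteristic zero and dimension at least three.

If $R$ has mixed characteristic $(0,p)$, then $p$ extends to a regular sequence $p,x,y$. Given any such sequence, set $I=(p^4,x^4,y^4)$. By Example~\ref{example:monomial}, the element $p^2x^3y^3$ belongs to $\bar{I^2}$. Theorem~\ref{theorem:intro:square}\,(2) gives $p^3x^3y^3\in I\sol$, whereas $p^3x^3y^3\notin I$ by~\eqref{eqn:monomial}.

If $R$ contains $\QQ$, take a regular sequence $x,y,z$. Then $x^2y^2z^2$ lies in $(x^3,y^3,z^3)\sol$ by Theorem~\ref{theorem:intro:square}\,(1), and is not in $(x^3,y^3,z^3)$.
\end{proof}

The same forcing algebra separates solid algebras from big Cohen-Macaulay algebras, by which we mean algebras $C\neq\frakm C$ on which each system of parameters is a regular sequence:

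\begin{corollary}
Each complete local domain $(R,\frakm)$ of mixed characteristic and dimension at least three has a finitely generated solid algebra that maps to no big Cohen-Macaulay $R$-algebra.
\end{corollary}

\begin{proof}
Let $p,x,y$ be part of a system of parameters. The forcing algebra for $(p^4,x^4,y^4)$ and $p^3x^3y^3$ is solid by Theorem~\ref{theorem:solid}. By~\eqref{eqn:monomial}, it maps to no big Cohen-Macaulay algebra.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:intro:generic}]
Write $B=B_{d,t}$ and $H=H_{d,t}$. By Lemma~\ref{lemma:basechange}, the module $H/pH$ is the top local cohomology of $B/pB$. The defining equation of $B$ shows that the \v Cech class $[1/(x_1\cdots x_d)]$ is zero. In characteristic $p$, the images of this class under the iterates of Frobenius generate the module. Hence $H=pH$ for each $p$, which is (1).

Now let $(R,\frakm)$ be a complete local domain with a system of parameters $z_1,\dots,z_d$, viewed as an algebra over $\ZZ[x]=\ZZ[x_1,\dots,x_d]$ via $x_i\mapsto z_i$. Then $B\otimes_{\ZZ[x]}R$ is a forcing algebra, and Lemma~\ref{lemma:basechange} gives
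\[
H\otimes_{\ZZ[x]}R\ \cong\ H^d_\frakm\big(B\otimes_{\ZZ[x]}R\big)\,.
\]
By Theorem~\ref{theorem:hochster}\,(1), we conclude that
\begin{equation}
\label{eqn:criterion}
H\otimes_{\ZZ[x]}R\neq0\qquad\text{ if and only if }\qquad(z_1\cdots z_d)^t\in(z_1^{t+1},\dots,z_d^{t+1})\sol\,.
\end{equation}

For (2), take $R=\QQ[[x_1,\dots,x_d]]$ and $z_i=x_i$. Each element of $H$ is annihilated by a power of $(x_1,\dots,x_d)$, so $H\otimes_{\ZZ[x]}R=H\otimes_\ZZ\QQ$. The proof of Theorem~\ref{theorem:intro:square}\,(3) shows that the membership in~\eqref{eqn:criterion} holds precisely when $dt/(t+1)\ge2$, i.e., when $(d-2)t\ge2$.

For (3), take $R=\ZZ_p[[x_2,\dots,x_d]]$, with $z_1=p$ and $z_i=x_i$ for $i\ge2$. The hypothesis says that $(dt-1)/(t+1)\ge2$. By Example~\ref{example:monomial}, the element $p^{t-1}(x_2\cdots x_d)^t$ is therefore integral over the square of $(p^{t+1},x_2^{t+1},\dots,x_d^{t+1})$. Theorem~\ref{theorem:intro:square}\,(2) and~\eqref{eqn:criterion} now give
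\[
H\otimes_{\ZZ[x]}R\ \neq\ 0\,.
\]
Since $x_1-p$ maps to zero in $R$, the module $H/(x_1-p)H$ is nonzero. Finally, suppose that $H$ has no $p$-torsion. By (1), multiplication by $p$ is then bijective on $H$, and hence on $H\otimes_{\ZZ[x]}R$. But each element of the latter module is annihilated by a power of $p$, so the module is zero, a contradiction.
\end{proof}

\section{A question on the equation of Roberts}
\label{sec:question}

Assertions (2) and (3) of Theorem~\ref{theorem:intro:generic} leave a gap at $(d-2)t=2$, that is, for the pairs $(d,t)=(3,2)$ and $(4,1)$. The first of these is the original equation of Roberts.

\begin{question}
Are $H_{3,2}$ and $H_{4,1}$ vector spaces over $\QQ$? Does $p^2x^2y^2$ belong to the solid closure of $(p^3,x^3,y^3)$ in $\ZZ_p[[x,y]]$?
\end{question}

By~\eqref{eqn:criterion}, if $H_{3,2}$ is a $\QQ$-vector space, then the second question has a negative answer. Our method does not decide these cases: the monomial satisfies the inequality of Example~\ref{example:monomial} with equality, so no power of $p$ is left over to absorb the denominators. The following examples lie on either side of the difficulty.

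\begin{example}
In $\ZZ_p[[x,y,z]]$, Theorem~\ref{theorem:intro:square}\,(3) gives
\[
(x^3,y^3,z^3)\sol\ =\ (x^3,\ y^3,\ z^3,\ px^2y^2z^2)\,.
\]
Thus the element of Roberts is not in the solid closure, although $p$ times that element is.
\end{example}

\begin{example}
In $\ZZ_p[[x,y]]$, the element $p^4x^2y^2$ is integral over $(p^6,x^3,y^3)^2$. Hence $p^5x^2y^2$ belongs to $(p^6,x^3,y^3)\sol$ by Theorem~\ref{theorem:intro:square}\,(2), and it is not in $(p^6,x^3,y^3)$. This is the previous example with $p^2$ in place of $z$.
\end{example}

\end{document}
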